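\documentclass[12pt,3p]{elsarticle}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Persistent currents of half-filled Fermi-Hubbard rings:\\ the parity effect at every flux and temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The direction of the persistent current in a ring is tied to the parity of the number of fermions. For spinless particles, this parity effect is expressed by two bounds on the energy. For interacting particles with spin, only the lower bound is known, and it leaves room for fractionalized currents. Here, we prove the upper bound for half-filled Hubbard rings of even length. We show that the canonical partition function is a power series with non-negative coefficients in $\cos^2(\theta/2)$, where $\theta$ is the flux measured from its optimal value. The current therefore keeps its sign over half a flux quantum, at every temperature and for arbitrary bond disorder. A nearest-neighbour repulsion $V$ is allowed up to $U/2$, and this threshold is optimal. Beyond it, and also for on-site attraction, the flux period can at most be halved. Finally, we obtain the same rule for counterflow currents of attractive SU($2k$) fermions at any filling.
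\end{abstract}

\maketitle

\section{Introduction}

Persistent currents probe the phase coherence of quantum matter in a ring threaded by a gauge field. They have been realized with ultracold fermions~\cite{cai,delpace}, and their dependence on the flux carries information on pairing, spin correlations and Mott physics. The subject is reviewed by Polo \emph{et al.}~\cite{review}.

One of the few general results in the field is the parity effect. Let $\phi$ be the flux, in units in which the flux quantum is $2\pi$. For an odd number of spinless fermions, Leggett~\cite{leggett} gave a variational argument for the upper bound $E(\phi)\le E(\pi)$ on the ground-state energy (see also~\cite{loss}). Waintal \emph{et al.}~\cite{waintal} proved the lower bound $E(0)\le E(\phi)$. For an even number, $0$ and $\pi$ exchange roles.

With spin, only the lower bound on the free energy survives~\cite{waintal,review}: the minimum lies at $\phi=0$ if both populations are odd, and at $\phi=\pi$ if both are even. For Hubbard rings, the location of this minimum was established in Refs.~\cite{liebloss,liebnach,nakano}. The maximum is harder to locate, as noted by Nakano~\cite{nakano}. Indeed, both repulsion~\cite{fye,yufowler,chetcuti} and attraction~\cite{waintal,pecci} can create further minima, which is the phenomenon of flux fractionalization.

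Half filling appears to be an exception. For uniform rings, this is indicated by exact diagonalization~\cite{fye} and by the Bethe ansatz asymptotics of the stiffness~\cite{stafford}. At strong repulsion, Grover~\cite{grover} recently proved that the flux dependence of the energy is exponentially small in the system size. To our knowledge, however, no result fixes the sign of the current of an interacting half-filled ring at general flux.

In this work, we prove that the free energy of such a ring is monotonic between its minimum and half a flux quantum away from it. We do not use integrability, translational invariance or strong coupling. The proof builds on three known ideas:
\begin{itemize}
\item Two superimposed sets of world lines form loops that can be reversed independently, as in the double-dimer model. For uniform dimers on a cylinder, Kenyon~\cite{kenyon} obtained a product formula which is a non-interacting instance of the positivity found here.
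\item One can fix a loop and sum over everything else. This was used in Refs.~\cite{alssy,grover} to bound the modulus of its weight.
\item At half filling, the two spin components are complex conjugates of each other~\cite{lieb89,hirsch}.
\end{itemize}
The new step is that this conjugation survives when any number of winding loops is fixed. It gives a sign to every derivative of the partition function with respect to $\cos\theta$.

The paper is organized as follows. Sec.~\ref{sec:frame} introduces the model and states the main theorem, which is proved in Sec.~\ref{sec:loops}. In Sec.~\ref{sec:currents}, we derive its consequences for the current and show that its hypotheses cannot be dropped. Sec.~\ref{sec:sun} treats attractive SU($2k$) fermions. We close with some remarks in Sec.~\ref{sec:outlook}.

\section{Theoretical framework}\label{sec:frame}

\subsection{The half-filled Fermi-Hubbard ring}

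We consider two-component fermions on a ring with an even number $L\ge4$ of sites:
\begin{equation}\label{eq:H}
\begin{split}
\mathcal H(\phi)={}&-\sum_{j,\sigma}t_j\big(e^{i\phi_j}c^\dagger_{j+1,\sigma}c_{j,\sigma}+e^{-i\phi_j}c^\dagger_{j,\sigma}c_{j+1,\sigma}\big)\\
&+\sum_j\Big[\frac{U_j}{2}q_j^2+V_jq_jq_{j+1}-B_j(n_{j,\uparrow}-n_{j,\downarrow})\Big].
\end{split}
\end{equation}
Here $q_j=n_{j,\uparrow}+n_{j,\downarrow}-1$ equals $+1$ for a doublon and $-1$ for a holon. The flux is placed on one bond, so that $\phi_L=\phi$ and $\phi_j=0$ otherwise. The hoppings $t_j>0$, the repulsions $V_j\ge0$ and the real Zeeman fields $B_j$ are arbitrary. For uniform $U$ and $V$, Eq.~\eqref{eq:H} is the usual extended Hubbard model up to a constant.

We fix the populations at half filling, with any polarization:
\begin{equation}
N_\uparrow=n,\qquad N_\downarrow=L-n,\qquad 0<n<L .
\end{equation}
In this sector we define $Z=\Tr e^{-\beta\mathcal H}$, the free energy $F=-\beta^{-1}\ln Z$, the ground-state energy $E$ and the current $I=-\partial F/\partial\phi$. If $B_j=0$, the sector $n=L/2$ contains a member of every spin multiplet, so its $E$ is the ground-state energy of the half-filled ring. We measure the flux from its optimal value:
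\begin{equation}
\theta=\phi\quad(n\text{ odd}),\qquad\theta=\phi-\pi\quad(n\text{ even}).
\end{equation}

\subsection{Parity dependence of the free energy}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0<\beta<\infty$.

\emph{(a)} For arbitrary real $U_j$,
\begin{equation}\label{eq:a}
Z=\sum_{r\ge0}b_r\cos^r\theta,\qquad b_r\ge0 .
\end{equation}

\emph{(b)} If $U_j\ge V_{j-1}+V_j$ for every $j$, then
\begin{equation}\label{eq:b}
Z=\sum_{r\ge0}c_r\cos^{2r}(\theta/2),\qquad c_r\ge0 .
\end{equation}
The coefficients do not depend on the flux, the series converge for all complex $\theta$, and $Z$ is not constant.
\end{theorem}

Part (b) covers the ordinary Hubbard ring for every $U\ge0$. It implies the two-sided bounds
\begin{align}
F(\phi=0)\le F(\phi)\le F(\phi=\pi),&\qquad N_\uparrow,N_\downarrow\text{ odd},\label{eq:odd}\\
F(\phi=\pi)\le F(\phi)\le F(\phi=0),&\qquad N_\uparrow,N_\downarrow\text{ even},\label{eq:even}
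\end{align}
and the same bounds for $E$. The left inequalities are those of Ref.~\cite{waintal}. The right ones extend Leggett's bound to fermions with spin and to finite temperature.

\subsection{Mapping to two gases with opposite fluxes}

We apply the particle-hole transformation $c_{j,\downarrow}\to(-1)^jc^\dagger_{j,\downarrow}$~\cite{shiba}, which is consistent around the ring because $L$ is even. Each species now has $n$ particles, and the second one sees the flux $-\phi$. A Jordan-Wigner transformation turns each species into hard-core bosons $s_j$, with $\nu_j=s_j^\dagger s_j$. It produces a sign $(-1)^{n-1}$ on the last bond, which replaces $\phi$ by $\theta$. Dropping a flux-independent constant, we obtain
\begin{align}
\mathcal H&=h(\theta)\otimes1+1\otimes h(-\theta)+\mathcal V,\label{eq:two}\\
h(\theta)&=-\sum_jt_j\big(e^{i\theta_j}s^\dagger_{j+1}s_j+e^{-i\theta_j}s^\dagger_js_{j+1}\big)-\sum_jB_j\nu_j,\\
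\mathcal V&=\frac12\sum_j\big[u_jq_j^2+V_j(q_j+q_{j+1})^2\big].
\end{align}
Here $\theta_j=\theta\,\delta_{j,L}$, $q_j=\nu_j\otimes1-1\otimes\nu_j$ and $u_j=U_j-V_{j-1}-V_j$. The hypothesis of part (b) reads $u_j\ge0$.

\section{Doublon-holon loops and the partition function}\label{sec:loops}

\subsection{World lines}

We divide $\beta$ into $M$ steps of length $\epsilon=\beta/M$ and set
\begin{align}
T(\theta)&=e^{\epsilon\sum_jB_j\nu_j}\prod_{j=1}^L\big(1+\epsilon t_je^{i\theta_j}s^\dagger_{j+1}s_j\big)\big(1+\epsilon t_je^{-i\theta_j}s^\dagger_js_{j+1}\big),\label{eq:T}\\
Z_M(\theta)&=\Tr\big[e^{-\epsilon\mathcal V}\,\big(T(\theta)\otimes T(-\theta)\big)\big]^M .\label{eq:ZM}
\end{align}
The square bracket equals $1-\epsilon\mathcal H+O(\epsilon^2)$. Hence $Z_M\to Z$ as $M\to\infty$, uniformly on compact sets of complex $\theta$.

The trace can be drawn as a directed graph on the space-time torus. Each site gives a vertical \emph{wire}, directed forward in time. Each hopping factor in Eq.~\eqref{eq:T} gives a horizontal \emph{rung} between neighbouring wires, directed along the hop, and different rungs lie at different heights. The diagonal factors act on $M$ horizontal \emph{slices}, which contain no rungs. The graph has no crossings, and every vertex has exactly three edges.

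A history of one species is a set $\omega$ of occupied edges, with as many occupied incoming as outgoing edges at each vertex, and with $n$ occupied wires on each slice. We identify $\omega$ with its indicator function. Its weight is $y(\omega)=\prod_{e\in\omega}y_e$. Here $y_e=\epsilon t_j$ on a rung, $y_e=e^{\epsilon B_j}$ on a wire edge that crosses a slice, and $y_e=1$ otherwise. For any set of edges, let $w$ be the number of its rungs $L\to1$ minus the number of its rungs $1\to L$. Then
\begin{equation}\label{eq:pairs}
Z_M=\sum_{\omega,\omega'}y(\omega)\,y(\omega')\,e^{i\theta[w(\omega)-w(\omega')]}\prod_{\rm slices}e^{-\epsilon\mathcal V},
\end{equation}
where $q_j$ is the value of $\omega-\omega'$ on the edge of wire $j$ that crosses the slice.

\begin{lemma}\label{lem}
For arbitrary edge weights $y_e>0$, the sum~\eqref{eq:pairs} equals $P(2\cos\theta)$, where $P$ is a polynomial with non-negative coefficients. If all $u_j\ge0$, then $P^{(r)}(x)\ge0$ for all $r\ge0$ and all $x\in[-2,2]$.
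\end{lemma}

The proof occupies the next two subsections.

\subsection{Clusters and their winding}

The difference $\omega-\omega'$ is a conserved flow with values $0,\pm1$. Since vertices have three edges, it is non-zero on either none or two of them. It therefore consists of disjoint, oriented, simple loops, which are the world lines of doublons and holons. To \emph{reverse} a loop, we exchange $\omega$ and $\omega'$ on its edges. This preserves conservation at the vertices, the product $y(\omega)y(\omega')$ and every $q_j^2$.

Reversal does not preserve $q_jq_{j+1}$. We handle this term with frozen links, as in loop algorithms~\cite{evertz}. With $\lambda_j=e^{-\epsilon V_j/2}\le1$, one checks for $q,q'\in\{0,\pm1\}$ that
\begin{equation}\label{eq:link}
\lambda_j^{(q+q')^2}=\lambda_j^{\,q^2+q'^2+2q^2q'^2}+(1-\lambda_j^4)\,\mathbf 1[qq'=-1].
\end{equation}
We expand this factor for every bond on every slice. When the second term is chosen, we draw a horizontal \emph{link} between the two wires. The links of one slice are drawn at slightly different heights, so that they meet neither each other nor the rungs.

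A \emph{diagram} consists of $\omega$, $\omega'$ and a set of links, each of which joins two antiparallel strands. It contributes $We^{i\theta[w(\omega)-w(\omega')]}$ to $Z_M$, with $W\ge0$. A \emph{cluster} is a maximal set of loops connected by links, taken together with those links. Reversing all the loops of a cluster leaves $W$ unchanged.

Each cluster $C$ has a total winding $(m_C,p_C)$, where $m_C$ counts turns around the ring and $p_C$ counts turns around imaginary time. We have
\begin{equation}\label{eq:constraint}
\sum_Cm_C=w(\omega)-w(\omega'),\qquad\sum_Cp_C=0,
\end{equation}
the second identity holding because both species have $n$ particles.

To find the possible windings, choose links that form a spanning tree on the loops of $C$. At each of them, cut the two strands and reconnect them along the two sides of the link. The strands are antiparallel, so this respects the orientation and the total winding, and each step merges two curves into one. Every cluster thus becomes a single simple closed curve, and different clusters give disjoint curves. On a torus, the winding of a simple closed curve is zero or a pair of coprime integers. Disjoint curves have zero intersection number, so their non-zero windings agree up to a sign.

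We now group the diagrams that differ only by reversals of clusters. There are two cases.

\emph{(i) Some cluster has $p_C\ne0$.} All non-zero windings are then equal to $\pm(m,p)$ with $p\neq0$, and Eq.~\eqref{eq:constraint} forces $\sum_Cm_C=0$. The group contributes a non-negative constant. It contains no cluster of winding $(\pm1,0)$.

\emph{(ii) All clusters have $p_C=0$.} There are then $k_0$ clusters of winding $(0,0)$ and $k_1$ of winding $(\pm1,0)$. Each can be reversed freely, so the group contributes $W2^{k_0}(2\cos\theta)^{k_1}$.

Adding the groups, we find $Z_M=P(2\cos\theta)$ with
\begin{equation}\label{eq:P}
P(x)=P_{\rm(i)}+\sum_{\text{groups (ii)}}W\,2^{k_0}x^{k_1},\qquad P_{\rm(i)}\ge0 .
\end{equation}
This proves the first statement of the lemma.

\subsection{Positivity in the presence of fixed clusters}

For $x<0$, the terms of Eq.~\eqref{eq:P} have both signs, and a second argument is needed. Let $\theta$ be real and $u_j\ge0$.

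Applying $(1/r!)\,d^r/dx^r$ to $x^{k_1}$ amounts to choosing $r$ of the $k_1$ winding clusters and omitting their factors. We orient each chosen cluster so that its winding is $(+1,0)$, and we write the remaining factors again as sums over orientations. This gives
\begin{equation}\label{eq:marked}
\frac{P^{(r)}(2\cos\theta)}{r!}=\sum_SZ_S,\qquad
Z_S=\sum_{\text{diagrams containing }S}We^{i\theta[w(\omega)-w(\omega')-r]},
\end{equation}
where $S$ runs over the sets of $r$ oriented clusters of winding $(+1,0)$ that occur together in some diagram. For $r\ge1$, only groups of type (ii) contribute. For $r=0$, the set $S$ is empty and Eq.~\eqref{eq:marked} is just $Z_M$. We show that each $Z_S$ is non-negative.

Let $\Gamma^+$ and $\Gamma^-$ be the edges of $S$ occupied by $\omega$ and by $\omega'$ respectively, and let $\Gamma=\Gamma^+\cup\Gamma^-$. A diagram contains the clusters $S$ exactly when two conditions hold:
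\begin{enumerate}
\item $\omega=\Gamma^+\cup\eta$ and $\omega'=\Gamma^-\cup\eta'$, with $\eta$ and $\eta'$ disjoint from $\Gamma$;
\item the links that touch $\Gamma$ are precisely those of $S$.
\end{enumerate}

The key observation is that \emph{$\eta$ and $\eta'$ range over the same set}. Indeed, $\Gamma^+-\Gamma^-$ is a conserved flow whose net flux through each slice vanishes. Hence, for $\eta$ disjoint from $\Gamma$, the set $\Gamma^+\cup\eta$ is an $n$-particle history if and only if $\Gamma^-\cup\eta$ is one. We call this common set $\Omega_S$. Moreover,
\begin{equation}
y(\omega)y(\omega')=y(\Gamma)\,y(\eta)\,y(\eta'),\qquad w(\omega)-w(\omega')-r=w(\eta)-w(\eta').
\end{equation}

It remains to sum the interaction factors over the links that are not fixed by $S$. Outside $\Gamma$ we have $q=\eta-\eta'$, and on each slice the factors are as follows:
\begin{itemize}
\item A site in $\Gamma$, or a bond with both ends in $\Gamma$, gives a non-negative constant.
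\item A site outside $\Gamma$ gives $e^{-\epsilon u_jq_j^2/2}$.
\item A bond with exactly one end in $\Gamma$ carries no link. By Eq.~\eqref{eq:link}, it gives $\lambda_j^{1+3q^2}$, where $q$ belongs to the other end.
\item A bond with no end in $\Gamma$ gives both terms of Eq.~\eqref{eq:link}, namely $\lambda_j^{(q_j+q_{j+1})^2}$.
\end{itemize}
Since $u_j\ge0$ and $\lambda_j\le1$, the product is a non-negative constant times $e^{-Q(\eta-\eta')}$, where $Q$ is a positive semidefinite quadratic form. Such a factor is the characteristic function of a real centred Gaussian vector $\xi$:
\begin{equation}
e^{-Q(\eta-\eta')}=\big\langle e^{i\xi\cdot(\eta-\eta')}\big\rangle_\xi .
\end{equation}
Therefore
\begin{equation}\label{eq:square}
Z_S=K_S\,\bigg\langle\Big|\sum_{\eta\in\Omega_S}y(\eta)\,e^{i\theta w(\eta)+i\xi\cdot\eta}\Big|^2\bigg\rangle_\xi\ge0,
\end{equation}
with a constant $K_S\ge0$. This completes the proof of Lemma~\ref{lem}.

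\subsection{Limit of continuous time}

We now prove Theorem~\ref{thm:main}. Let $P_M$ be the polynomial that belongs to $Z_M$. Every disc in the complex $x$ plane is covered by $x=2\cos\theta$ with $\theta$ in a compact set. Hence $P_M$ converges locally uniformly to an entire function, and its Taylor coefficients at any point converge as well.

By Lemma~\ref{lem}, the coefficients at $x=0$ are non-negative, which gives Eq.~\eqref{eq:a}. If $u_j\ge0$, so are the coefficients at $x=-2$. Since $x+2=4\cos^2(\theta/2)$, this gives Eq.~\eqref{eq:b}.

Finally, take $\theta=-i\psi$ with $\psi$ real. For a large enough constant $c$, the matrix $c-\mathcal H$ has non-negative entries and is irreducible. As $0<n<L$, there is a closed sequence of $L$ forward hops in which each particle of the first species moves to the position of the next one. Its weight is proportional to $e^{\psi}$. Thus both $Z$ and the largest eigenvalue of $c-\mathcal H$ diverge as $\psi\to\infty$. In particular, $Z$ is not constant. \qed

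\section{Persistent currents in the half-filled ring}\label{sec:currents}

\subsection{Finite temperature}

Assume $u_j\ge0$ and set $z=-\ln\cos^2(\theta/2)$, so that $dz/d\theta=\tan(\theta/2)$. By Eq.~\eqref{eq:b},
\begin{equation}
F=-\frac1\beta\ln\sum_rc_re^{-rz}.
\end{equation}
The first derivative of $F$ in $z$ is $\langle r\rangle/\beta>0$, and the second is $-{\rm Var}(r)/\beta\le0$, with averages taken over the weights $c_re^{-rz}$. Hence $F$ is strictly increasing and concave in $z$. In terms of the stiffness $D=\partial_\theta^2F|_{\theta=0}$, we obtain
\begin{equation}\label{eq:current}
0<-I\le2D\tan(\theta/2),\qquad0<\theta<\pi .
\end{equation}
In summary, \emph{the current vanishes only at integer and half-integer numbers of flux quanta, and its direction is fixed by the parity of $N_\uparrow$}. Its magnitude is controlled by the linear response at the optimal flux. As the sign is the same for every sample, it also survives any average over the couplings at fixed populations.

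This decides a question left by Ref.~\cite{waintal}. For even populations, the lower bound allows either a paramagnetic response at $\phi=0$ or a superconductor-like current with an additional minimum of $F$. The second scenario is excluded whenever $u_j\ge0$. For the model of cyclooctatetraene studied there, with $L=8$ and $U=8.9$~eV, the theorem forbids a diamagnetic response up to $V=4.45$~eV. The numerical results of that work place its onset at $V\approx4.6$~eV.

If only part (a) applies, $F$ is still strictly increasing on $0\le\theta\le\pi/2$. Since $F$ is even in $\theta$, its period cannot be smaller than $\pi$. Thus \emph{at half filling the flux period is at most halved, whatever the sign and strength of $U$}.

\subsection{Ground state}

For $\beta\to\infty$, $F$ tends to $E$. Hence $E$ is non-decreasing on $0\le\theta\le\pi/2$ in case (a). In case (b), it is non-decreasing on $0\le\theta\le\pi$ and concave in $z$. We now show that the strict inequality~\eqref{eq:current} also holds at zero temperature if all $u_j>0$.

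We first check that the ground state is unique at every real flux, using Lieb's argument~\cite{lieb89}. Write a state of the two species as a matrix $X$. Since $h(-\theta)^{T}=h(\theta)$, Eq.~\eqref{eq:two} acts as
\begin{equation}
\mathcal HX=\tilde hX+X\tilde h-\sum_aA_aXA_a,\qquad\tilde h=h(\theta)+\frac12\sum_aA_a^2,
\end{equation}
where $A_a$ runs over $\sqrt{u_j}\,\nu_j$ and $\sqrt{V_j}\,(\nu_j+\nu_{j+1})$. The ground space is closed under taking adjoints, so it is spanned by Hermitian matrices. For such a matrix, $\Tr(A_aXA_aX)\le\Tr(A_a|X|A_a|X|)$. Hence $|X|$ and $|X|\pm X$ also lie in the ground space.

Let $Y\ge0$ lie in the ground space and let $Yv=0$. The identity $v^\dagger(\mathcal HY)v=0$ gives $YA_av=0$, and then $(\mathcal HY)v=0$ gives $Y\tilde hv=0$. The kernel of $Y$ is thus invariant under every $\nu_j$ and under hopping, so it is trivial or the whole space. Applying this to $|X|\pm X$ shows that every Hermitian ground state is definite. Two definite matrices cannot be orthogonal, which proves uniqueness.

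It follows that $E$ is real-analytic in $\theta$. Suppose that its derivative vanished at some $\theta_0\in(0,\pi)$. Monotonicity and concavity in $z$ would make $E$ constant on $[\theta_0,\pi]$, and hence everywhere. Near $\theta=0$, however, $c-E$ continues analytically to the Perron-Frobenius eigenvalue of $c-\mathcal H$ at $\theta=-i\psi$. This eigenvalue is simple, hence analytic for all real $\psi$, and we showed above that it is unbounded. The contradiction proves Eq.~\eqref{eq:current} for the ground state.

\subsection{Onset of fractionalization}

We now show that neither the condition $U\ge2V$ nor half filling can be dropped. In both examples the ring is uniform and $B_j=0$.

\paragraph{Beyond the threshold $U=2V$}
Take $L=4$, $n=2$, $V>0$ and $U<2V$ with $U\ne0$. At $t=0$, the ground states are the two charge-density waves with occupations $2020$ and $0202$. All other states lie above them by one of four positive gaps:
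\begin{center}
\begin{tabular}{ll}
all sites singly occupied & $\Delta_0=4V-2U$\\
one doublon next to one holon & $\Delta_1=3V-U$\\
one doublon opposite one holon & $\Delta_2=4V-U$\\
two adjacent doublons & $\Delta_3=4V$
\end{tabular}
\end{center}
We use degenerate perturbation theory in $t$, with hard-core up and down particles and a phase $e^{i\theta/4}$ for each forward hop. The flux first enters at fourth order. In each contributing path, the first and third intermediate states have gap $\Delta_1$. There are three kinds of path.
\begin{itemize}
\item One species makes four forward hops, and the same density wave is restored. There are $4$ paths per species, all through $\Delta_0$. Their phase is $e^{i\theta}$.
\item Both species make two forward hops, leading to the other density wave. There are $16$ paths through $\Delta_0$ and $8$ through $\Delta_3$. Their phase is $e^{i\theta}$.
\item One given species makes two forward hops and the other two backward hops, again leading to the other density wave. There are $8$ paths through $\Delta_0$ and $16$ through $\Delta_2$. They carry no phase.
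\end{itemize}
The corresponding amplitudes are
\begin{equation}
\kappa_0=\frac{4}{\Delta_1^2\Delta_0},\qquad
\kappa_+=\frac1{\Delta_1^2}\Big(\frac{16}{\Delta_0}+\frac8{\Delta_3}\Big),\qquad
\kappa_-=\frac1{\Delta_1^2}\Big(\frac8{\Delta_0}+\frac{16}{\Delta_2}\Big).
\end{equation}
We add the mirror images of these paths and diagonalize the $2\times2$ effective Hamiltonian, whose diagonal entries are equal by translation symmetry. Up to a flux-independent term,
\begin{equation}
E(\theta)=-t^4\big[4\kappa_0\cos\theta+2\,|\kappa_+\cos\theta+\kappa_-|\big]+O(t^5).
\end{equation}
Clearly $\kappa_+>2\kappa_0$. Moreover, $\Delta_2=(\Delta_0+\Delta_3)/2$ and $\Delta_0\ne\Delta_3$, so the strict convexity of $1/\Delta$ gives $\kappa_+>\kappa_-$. At the flux defined by $\cos\theta_1=-\kappa_-/\kappa_+$, we find
\begin{equation}
E(\theta_1)-E(\pi)=\frac{2t^4}{\kappa_+}(\kappa_+-\kappa_-)(\kappa_+-2\kappa_0)+O(t^5),
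\end{equation}
which is positive for small $t$. Thus the upper bound fails for every ratio $V/U>1/2$ with $U>0$. Furthermore, $\theta_1\to\pi/2$ as $U\to-\infty$ at fixed $V$, so the interval of monotonicity in case (a) cannot be enlarged.

\paragraph{Away from half filling}
Take $V=0$ and $N_\uparrow=N_\downarrow=n$, with $0<n<L$ and $2n\ne L$. The failure here is the familiar Hund's-rule effect seen in Ref.~\cite{fye}, and we recall the argument.

At $U=0$ and $\theta=\pi$, the last particle of each spin occupies one of the momenta $\pm\pi n/L$, which gives four degenerate states. To first order, $U\sum_jn_{j,\uparrow}n_{j,\downarrow}$ shifts the two states of zero momentum by $U(n^2\mp1)/L$, the lower one being a triplet. The other two are shifted by $Un^2/L$. They do not mix, because this would require the umklapp condition $2n=L$.

For small $U>0$, the ground state near $\theta=\pi$ is therefore the triplet. Its energy is that of the closed-shell sector $(n+1,n-1)$, whose curvature in the flux tends to
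\begin{equation}
\frac{4t}{L^2}\sin\frac{\pi n}{L}\cot\frac\pi L>0
\end{equation}
as $U\to0$. Hence $\theta=\pi$ is a strict local minimum of $E$. Among unpolarized rings with a partly filled band, \emph{half filling is the only filling at which the upper bound holds for all $U>0$}.

\section{Counterflow currents in attractive SU($2k$) gases}\label{sec:sun}

Lemma~\ref{lem} allows arbitrary positive weights on the edges, and this leads to a result at any filling. Consider fermions with $2k$ colours on a ring of any length $L\ge3$, with hoppings $t_j>0$ and an arbitrary colour-independent potential. The interaction is $-\frac12\sum_jg_j\hat N_j^2$, where $g_j\ge0$ and $\hat N_j$ is the total occupation of site $j$.

We arrange the colours in pairs $(\alpha,\bar\alpha)$. Both members of a pair have $n_\alpha$ particles, and they are subject to opposite fluxes $\pm\phi_\alpha$. We set $\theta_\alpha=\phi_\alpha-(n_\alpha-1)\pi$.

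\begin{theorem}\label{thm:sun}
At every finite $\beta$, the partition function is a power series with non-negative coefficients in the variables $\cos^2(\theta_\alpha/2)$, $\alpha=1,\dots,k$. Hence the free energy and the ground-state energy are non-decreasing in each $\theta_\alpha\in[0,\pi]$.
\end{theorem}

\begin{proof}
Discretize time as in Eq.~\eqref{eq:ZM}, with one factor $T(\pm\theta_\alpha)$ for each colour. On every slice, write
\begin{equation}
e^{\epsilon g_j\hat N_j^2/2}=\big\langle e^{\sqrt{\epsilon g_j}\,\zeta\hat N_j}\big\rangle_\zeta ,
\end{equation}
with independent standard real Gaussian variables $\zeta$. At fixed $\zeta$, the trace factorizes over the $k$ pairs. Each factor has the form~\eqref{eq:pairs}, with $\mathcal V=0$ and positive edge weights that are the same for the two colours. By Lemma~\ref{lem}, it is a polynomial in $\cos^2(\theta_\alpha/2)$ with non-negative coefficients. This property is preserved by the product over $\alpha$, by the average over $\zeta$, and by the locally uniform limit $M\to\infty$.
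\end{proof}

Attraction shortens the period of the mass current, since bound states carry several particles~\cite{pecci,review}. Theorem~\ref{thm:sun} shows that counterflow currents never fractionalize in this way. For $k=1$, it fixes the sign of the persistent spin current throughout the BCS-BEC crossover of a balanced lattice gas, in any external potential.

\section{Remarks \& Outlook}\label{sec:outlook}

We have shown that half-filled rings with $U\ge2V\ge0$ obey the full parity effect, including the upper bound that was missing for fermions with spin. The statement concerns finite rings with fixed spin populations, which is the natural ensemble for cold atoms. In the ground state of a ring with $U>2V$, or at any positive temperature with $U\ge2V$, a zero of the current at an intermediate flux would signal a departure from Eq.~\eqref{eq:H} at half filling.

Several cases lie outside the proof. A non-uniform scalar potential breaks the invariance of the weights under loop reversal. Interactions of longer range do not in general reduce to non-crossing links. On odd rings, the two species in Eq.~\eqref{eq:two} no longer see opposite fluxes; the optimal flux in that case is discussed in Refs.~\cite{nakano,zheng}. Finally, repulsive SU($N$) fermions with $N>2$ and one particle per site have no pairing of conjugate colours. A rigorous account of their parity effect~\cite{chetcuti} will need a different source of positivity.

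\end{document}
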